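\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\font\cyr wncyr10 at 11pt \def\Sha{\hbox{\cyr X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coh}{H}

\begin{document}

\title[A local proof of Pontryagin duality]{A local proof of Pontryagin duality\\ for Iwasawa modules}
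\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Lai, Longhi, Tan and Trihan for two projective systems of finite $\ZZ_p^d$-modules which are Pontryagin dual at each level. The two limits are paired into a module of distributions, and the theorem comes down to a rank one bound on the values at each height one prime. The only result of Iwasawa theory that we assume is the structure theorem.

We also deduce their functional equation for the Selmer group of an abelian variety over a $\ZZ_p^d$-extension of a global field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$ and a group $\Gamma\simeq\ZZ_p^d$ with $d\geq1$. Put $\Gamma_n=\Gamma/\Gamma^{p^n}$ and $\La=\ZZ_p[[\Gamma]]$. Lai, Longhi, Tan and Trihan \cite{LLTT} found conditions under which Pontryagin duality between finite $\Gamma_n$-modules yields a pseudo-isomorphism in the limit, and they applied their method to Selmer groups. This note gives a simpler proof of their two main theorems, with no added hypotheses.

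We keep their terminology. The symbol $\sim$ denotes pseudo-isomorphism. The involution of $\La$ induced by $\gamma\mapsto\gamma^{-1}$ is written $\lambda\mapsto\lambda^\sharp$, and $M^\sharp$ is the module $M$ with $\La$ acting through this involution. A \emph{simple element} of $\La$ is one of the form $P(\gamma)$, where $\gamma\in\Gamma\setminus\Gamma^p$ and $P$ is the minimal polynomial over $\QQ_p$ of a root of unity of $p$-power order (possibly $1$).

A \emph{$\Gamma$-system} $\fA$ is given by the following data and relations, for $n\geq m\geq0$.
\begin{enumerate}
\item[($\Gamma$-1)] Finite $\ZZ_p[\Gamma_n]$-modules $\fa_n$ and $\fb_n$.
\item[($\Gamma$-2)] $\Gamma$-maps $\fr_m^n$ from level $m$ to level $n$ and $\fk_m^n$ from level $n$ to level $m$, which make each of $(\fa_n)$ and $(\fb_n)$ both an inductive and a projective system.
\item[($\Gamma$-3)] The composite $\fr_m^n\fk_m^n$ is the action of the sum of the elements of $\Ker(\Gamma_n\to\Gamma_m)$, and $\fk_m^n\fr_m^n=p^{d(n-m)}$.
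\item[($\Gamma$-4)] Perfect $\Gamma$-invariant pairings $\langle\;,\;\rangle_n\colon\fa_n\times\fb_n\to\QQ_p/\ZZ_p$ with
$$\langle\fr_m^na,b\rangle_n=\langle a,\fk_m^nb\rangle_m,\qquad \langle a,\fr_m^nb\rangle_n=\langle\fk_m^na,b\rangle_m.$$
\end{enumerate}
The limits $\fa=\varprojlim\fa_n$ and $\fb=\varprojlim\fb_n$ are required to be finitely generated torsion $\La$-modules. Let $\fa^0\subset\fa$ consist of those $(a_m)_m$ such that each $a_m$ is killed by some $\fr_m^n$, and define $\fb^0\subset\fb$ likewise. The system is \emph{pseudo-controlled} if $\fa^0$ and $\fb^0$ are pseudo-null. It is \emph{twistable} if, for some integer $k$, one has $p^{n+k}\fa_n=0$ for all $n$. Pseudo-isomorphisms of systems and $\mathbf T$-systems are recalled in \S\ref{su:sys}.

\begin{theorem}[{\cite[Theorem 1]{LLTT}}]\label{t:main}
A pseudo-controlled $\Gamma$-system $\fA$ satisfies $\fa^\sharp\sim\fb$ under any one of the following hypotheses:
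\begin{enumerate}
\item $\xi\fb$ is pseudo-null for some $\xi\in\La$ which has no simple divisor;
\item $\fA$ is pseudo-isomorphic to a $\Gamma$-system which is twistable and pseudo-controlled;
\item $\fA$ is part of a $\mathbf T$-system.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{su:proof}. In \S\ref{s:ct} we derive the arithmetic application. Here $\chi$ denotes the characteristic ideal, and $A^t$ is the dual of an abelian variety $A$.

\begin{theorem}[{\cite[Theorem 2]{LLTT}}]\label{t:sel}
Let $L$ be a $\ZZ_p^d$-extension of a global field $K$, ramified at finitely many places, and let $A/K$ be an abelian variety whose reduction at each of these places is potentially ordinary. Let $X$ and $X^t$ be the Pontryagin duals of the $p^\infty$-Selmer groups of $A$ and $A^t$ over $L$. Then
$$\chi(X)^\sharp=\chi(X^t)=\chi(X)=\chi(X^t)^\sharp.$$
If $X$ is torsion, then $X$, $X^\sharp$, $X^t$ and $(X^t)^\sharp$ are all pseudo-isomorphic.
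\end{theorem}

For $d=1$, the equality of characteristic ideals implied by Theorem \ref{t:main} goes back to Mazur and Wiles \cite{MW84}. For general $d$, the only earlier proof we know is that of \cite{LLTT}, whose results were later applied in \cite{AL20} and \cite{Dio22}. There case (1) rests on Monsky's classification of the zeros of a power series \cite{Mon81}, case (2) is reduced to (1) by twisting, and case (3) is reduced to (2) by a double induction over derived systems. Hao and Lim \cite{HL26} obtain functional equations by specialization, for number fields and under further hypotheses.

Our argument is the same in all three cases. We pair $\fa^\sharp$ with $\fb$ and localize at a height one prime. If the values of the pairing then form a cyclic module, duality over a discrete valuation ring finishes the proof. Cyclicity follows from the snake lemma at a prime containing no simple element, and from a rescaling of distributions at the other primes. No derived systems, twists by characters or inductions are needed, and the consequence of Monsky's theorem that we use is proved directly in \S\ref{su:zeros}.

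Several ingredients come from \cite{LLTT}: the pairing, which is their Fourier map; the distinction between simple and non-simple primes; the remark that condition $(\mathbf T)$ bounds exponents; and the plan of the passage to Selmer groups, which also draws on \cite{Tan14}. Localizing Cassels--Tate type pairings at height one primes is a familiar device from Nekov\'a\v{r}'s work \cite{Nek06}. The new points are the reduction of Theorem \ref{t:main} to a rank bound, Proposition \ref{p:simple}, and the proof of Lemma \ref{l:zeros}.

\section{Preparations}

\subsection{Iwasawa modules}\label{su:iw}

From now on a \emph{prime} is a height one prime ideal $\fp$ of the local factorial ring $\La$. Thus $\fp$ is principal and $\La_\fp$ is a discrete valuation ring. By the structure theorem \cite[\S4.4]{Bou65}, a finitely generated torsion module is pseudo-isomorphic to a sum of modules $\La/\fp^r$. Hence, for two such modules,
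\begin{equation}\label{e:local}
M\sim N\iff M_\fp\simeq N_\fp\ \text{ for every prime }\fp,
\end{equation}
and $(M^\sharp)_\fp\simeq M_\fp$ whenever $\fp^\sharp=\fp$. By convention, $\chi(M)=0$ if $M$ is finitely generated but not torsion.

Let $P(\gamma)$ be a simple element, with $P(\zeta)=0$, and write $\Gamma=\gamma^{\ZZ_p}\times\Gamma'$. Then
\begin{equation}\label{e:quot}
\La/(P(\gamma))=\ZZ_p[\zeta][[\Gamma']],
\end{equation}
so $(P(\gamma))$ is a prime. We call such primes \emph{simple}. They are fixed by $\sharp$, and $(p)$ is not among them. Since $\gamma^{p^l}-1$ is a product of simple elements, a prime is simple if and only if it contains $\sigma-1$ for some $\sigma\neq1$ in $\Gamma$.

For any $\La$-module $V$, let $V[\fp]$ be the submodule killed by $\fp$, and put
$$s_\fp(V)=\dim_{\La_\fp/\fp\La_\fp}V[\fp]_\fp.$$
This number cannot increase on passing to a submodule. If $V$ is finitely generated and torsion, it is the number of cyclic summands of $V_\fp$.

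\begin{lemma}\label{l:dvr}
Let $M$ and $N$ be finitely generated torsion $\La$-modules, and let $M\times N\to V$ be a bilinear map whose values generate $V$. Denote its left and right kernels by $M^0$ and $N^0$. If $s_\fp(V)\leq1$, then $(M/M^0)_\fp\simeq(N/N^0)_\fp$.
\end{lemma}

\begin{proof}
We may assume $M^0=N^0=0$. The module $V$ is finitely generated and torsion, so $V_\fp$ is cyclic and embeds in $E=\Frac(\La)/\La_\fp$. Localizing the injection $M\to\Hom_\La(N,V)$ gives
$$M_\fp\hookrightarrow\Hom_{\La_\fp}(N_\fp,E)\simeq N_\fp,$$
where the isomorphism is checked on cyclic summands. By symmetry $N_\fp$ embeds in $M_\fp$. The two modules therefore have the same finite length, and the embeddings are bijective.
\end{proof}

\subsection{The zeros of a non-simple prime}\label{su:zeros}

The next lemma follows from Monsky's theorem \cite[Theorem 2.6]{Mon81}; see also \cite{Ser16}. Our proof uses instead the degrees of cyclotomic fields, in the spirit of the classical arguments on torsion points of curves in tori \cite{Lan65}.

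\begin{lemma}\label{l:zeros}
Let $\fp$ be a non-simple prime and let $0\neq\xi\in\La$. There is an element $g\in\La\setminus\fp$ which is a multiple of $\xi$ in $\QQ_p[\Gamma_n]$ for every $n$.
\end{lemma}

\begin{proof}
The ring $\QQ_p[\Gamma_n]$ is a product of fields, with projections given by the characters of $\Gamma_n$. So we need $g\notin\fp$ such that $\omega(\xi)=0$ implies $\omega(g)=0$, for every continuous character $\omega\colon\Gamma\to\overline\QQ_p^\times$ of finite order. Factors of $\xi$ outside $\fp$ can be put into $g$. Hence we may take $\xi$ to be a generator $f$ of $\fp$, which we are free to choose.

Let $G$ be minimal among the closed subgroups of $\Gamma$ such that $\ZZ_p[[G]]$ contains a generator of $\fp$, and let $f$ be such a generator. Zorn's lemma provides $G$: the generators of $\fp$ form a compact set, the subrings $\ZZ_p[[G]]$ are closed, and $\bigcap\ZZ_p[[G_i]]=\ZZ_p[[\bigcap G_i]]$ for any chain $(G_i)$. If $G=1$, no character kills $f$ and we take $g=1$. Otherwise fix $\sigma\neq1$ in $G$.

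For each of the finitely many subgroups $U$ of index $p$ in $G$, choose $\tau\in G\setminus U$ and write
\begin{equation}\label{e:cosets}
f=f_0+\tau f_1+\dots+\tau^{p-1}f_{p-1},\qquad f_i\in\ZZ_p[[U]].
\end{equation}
The $f_i$ do not all lie in $\fp$. Indeed, if $f_i=u_if$ for all $i$, then $\sum\tau^iu_i=1$, so some $u_i$ is a unit of the local ring $\La$. Then $f_i$ generates $\fp$, against the minimality of $G$. Let $f_U$ be one of the $f_i$ outside $\fp$, and set
$$g=(\sigma^p-1)\prod_Uf_U.$$
Since $\fp$ is non-simple, $g\notin\fp$.

Suppose $\omega(f)=0$, and let $p^m$ be the order of $\omega(G)$. If $m\leq1$, then $\omega(\sigma^p-1)=0$. If $m\geq2$, consider $U=G\cap\omega^{-1}(\boldsymbol\mu_{p^{m-1}})$, which has index $p$ in $G$. In \eqref{e:cosets} the values $\omega(f_i)$ lie in $\QQ_p(\boldsymbol\mu_{p^{m-1}})$, and $\omega(\tau)$ has degree $p$ over this field. So all the $\omega(f_i)$ vanish, and in particular $\omega(f_U)=0$. In both cases $\omega(g)=0$.
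\end{proof}

\section{$\Gamma$-systems and the algebraic functional equation}

\subsection{Morphisms and $\mathbf T$-systems}\label{su:sys}

A morphism from $\fA$ to a $\Gamma$-system with modules $\fc_n,\fd_n$ is a family of mutually adjoint $\Gamma$-maps $\fa_n\to\fc_n$ and $\fd_n\to\fb_n$, compatible with the transition maps. It is a \emph{pseudo-isomorphism} if it induces pseudo-isomorphisms $\fa\to\fc$ and $\fd\to\fb$.

A \emph{complete} $\Gamma$-system has finite $\ZZ_p[\Gamma/U]$-modules $\fa_U,\fb_U$ for all open subgroups $U$, with pairings and maps $\fr,\fk$ subject to the analogues of ($\Gamma$-1)--($\Gamma$-4). In particular, for $U'\subset U$, the composite $\fr\fk$ acts on $\fb_{U'}$ as the sum of the elements of $U/U'$. The system indexed by the subgroups $\Gamma^{p^n}$ is said to be \emph{part} of it. A \emph{$\mathbf T$-system} is a complete system with the following property.
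\begin{enumerate}
\item[$(\mathbf T)$] If $H\subset U\subset\Gamma$, with $H$ closed, $U$ open and $U/H\simeq\ZZ_p^{d-1}$, then $\varprojlim\fa_{U'}$ and $\varprojlim\fb_{U'}$, taken over the open subgroups $U'$ between $H$ and $U$, are finitely generated torsion $\ZZ_p[[U/H]]$-modules.
\end{enumerate}

\subsection{The pairing}

Let
$$Q=\varprojlim\QQ_p[\Gamma_n],\qquad D=\varprojlim(\QQ_p/\ZZ_p)[\Gamma_n].$$
We view an element $\mu\in D$ as a distribution, that is, as a sequence of functions $\mu_n\colon\Gamma_n\to\QQ_p/\ZZ_p$ compatible under summation over fibres. The maps $\ZZ_p[\Gamma_{n+1}]\to\ZZ_p[\Gamma_n]$ are onto, so there is an exact sequence
\begin{equation}\label{e:QD}
0\longrightarrow\La\longrightarrow Q\longrightarrow D\longrightarrow0.
\end{equation}
Given a $\Gamma$-system, $a\in\fa$ and $b\in\fb$, put
$$[a,b]_n=\sum_{\sigma\in\Gamma_n}\langle\sigma a_n,b_n\rangle_n\,\sigma.$$

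\begin{lemma}[{cf.\ \cite[\S3.2]{LLTT}}]\label{l:pair}
This formula defines a $\La$-bilinear map $[\;,\;]\colon\fa^\sharp\times\fb\to D$, whose left and right kernels are $(\fa^0)^\sharp$ and $\fb^0$.
\end{lemma}

\begin{proof}
By ($\Gamma$-3) and ($\Gamma$-4), the sum of the coefficients of $[a,b]_n$ over the fibre of $\Gamma_n\to\Gamma_m$ through $\sigma$ is
$$\langle\fr_m^n\fk_m^n\sigma a_n,b_n\rangle_n=\langle\sigma a_m,b_m\rangle_m.$$
Thus $[a,b]\in D$. Invariance of the pairings gives $[\gamma^{-1}a,b]=\gamma[a,b]=[a,\gamma b]$ for $\gamma\in\Gamma$, which implies bilinearity at each level.

An element $a$ lies in the left kernel exactly when, for every $m$, its component $a_m$ is orthogonal to the image of $\fb$ in $\fb_m$. As the groups are finite, this image is $\fk_m^n(\fb_n)$ for all large $n$. By ($\Gamma$-4), the orthogonal complement of $\fk_m^n(\fb_n)$ is the kernel of $\fr_m^n$ on $\fa_m$. So the left kernel is $(\fa^0)^\sharp$, and the right kernel is found in the same way.
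\end{proof}

Let $V\subset D$ be the submodule generated by the elements $[a,b]$. Lemmata \ref{l:dvr} and \ref{l:pair} show that
\begin{equation}\label{e:crit}
s_\fp(V)\leq1\quad\Longrightarrow\quad\big((\fa/\fa^0)^\sharp\big)_\fp\simeq(\fb/\fb^0)_\fp.
\end{equation}

\subsection{Two rank bounds}

At a non-simple prime the required bound holds for the whole of $D$.

\begin{proposition}\label{p:nonsimple}
If $\fp$ is non-simple, then $s_\fp(D)\leq1$.
\end{proposition}

\begin{proof}
Let $\fp=(f)$. The snake lemma for multiplication by $f$ on \eqref{e:QD} gives an exact sequence $Q[\fp]\to D[\fp]\to\La/\fp$. Lemma \ref{l:zeros}, with $\xi=f$, gives an element outside $\fp$ which kills $Q[\fp]$. Hence $D[\fp]_\fp$ embeds in $(\La/\fp)_\fp$.
\end{proof}

At a simple prime we impose a growth condition. For $k\geq0$ let
$$D_k=\{\mu\in D\mid p^{n+k}\mu_n=0\text{ for all large }n\}.$$

\begin{proposition}\label{p:simple}
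If $\fp$ is simple, then $s_\fp(D_k)\leq1$.
\end{proposition}

\begin{proof}
Choose $\gamma\in\Gamma\setminus\Gamma^p$ and $l\geq0$ with $\gamma^{p^l}-1\in\fp$. Let $H$ be the closed subgroup generated by $\gamma^{p^l}$, and put $G_n=\Gamma/H\Gamma^{p^n}$. Any $\mu\in D_k[\fp]$ is fixed by $H$, so $\mu_n$ may be regarded as a function on $G_n$. For $n\geq l$, each fibre of $\Gamma_{n+1}\to\Gamma_n$ maps $p$-to-one onto a fibre of $G_{n+1}\to G_n$. The distribution relation thus becomes
\begin{equation}\label{e:dist}
\mu_n(x)=p\sum_{y\in G_{n+1},\ y\mapsto x}\mu_{n+1}(y),\qquad x\in G_n.
\end{equation}
For large $n$, compose $\mu_n$ with the isomorphism $p^{-n-k}\ZZ_p/\ZZ_p\to\ZZ/p^{n+k}$ given by multiplication by $p^{n+k}$, and call the result $\nu_n$. Then \eqref{e:dist} says that $\nu_n(x)\equiv\sum_{y\mapsto x}\nu_{n+1}(y)\pmod{p^{n+k}}$. Therefore $\mu\mapsto(\nu_n)_n$ is an injective $\La$-linear map
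$$D_k[\fp]\hookrightarrow\varprojlim_n(\ZZ/p^{n+k})[G_n]=\ZZ_p[[\Gamma/H]].$$
The target is a cyclic torsion $\La$-module, so it has $s_\fp\leq1$.
\end{proof}

\subsection{Proof of the algebraic functional equation}\label{su:proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
In case (2), passing to a pseudo-isomorphic system does not affect the conclusion, so we may assume that $\fA$ itself is twistable. In every case $\fa^0$ and $\fb^0$ vanish at all primes. By \eqref{e:local} and \eqref{e:crit}, it suffices to show that $s_\fp(V)\leq1$ for each $\fp$. For non-simple $\fp$ this follows from Proposition \ref{p:nonsimple}. Let $\fp$ be simple.

(1) Here $\xi\notin\fp$, so $\fb_\fp=(\xi\fb)_\fp=0$. Hence $V_\fp=0$.

(2) Here $V\subset D_k$ for some $k\geq0$, and Proposition \ref{p:simple} applies.

(3) Let $\fp=(P(\gamma))$ and $\Gamma=\gamma^{\ZZ_p}\times\Gamma'$, and take $l$ and $H$ as in the proof of Proposition \ref{p:simple}. Condition $(\mathbf T)$ for $H\subset H\Gamma'$ provides a non-zero $\eta\in\ZZ_p[[\Gamma']]$ which kills $\varprojlim_{n\geq l}\fb_{H\Gamma^{p^n}}$. By \eqref{e:quot}, $\eta\notin\fp$.

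For $n\geq l$, let $N_n$ be the sum of the $p^{n-l}$ elements of $H\Gamma^{p^n}/\Gamma^{p^n}$. If $b\in\fb$, then $\fk$ sends $\eta b_n$ to zero in $\fb_{H\Gamma^{p^n}}$, so $N_n\eta b_n=\fr\fk(\eta b_n)=0$. It follows that $N_n\eta\mu_n=0$ for all $\mu\in V$. When $\mu\in V[\fp]$, the group $H$ fixes $\mu$, and this relation reads $p^{n-l}\eta\mu_n=0$. Thus $\eta V[\fp]\subset D_0[\fp]$. Since $\eta$ is a unit in $\La_\fp$, we get $s_\fp(V)\leq s_\fp(D_0)\leq1$.
\end{proof}

\section{Cassels--Tate systems of abelian varieties}\label{s:ct}

Let $L/K$ and $A$ be as in Theorem \ref{t:sel}. Put $\Gamma=\Gal(L/K)$, and let $K_n$ be the fixed field of $\Gamma^{p^n}$.

\subsection{The Selmer groups}

The Selmer groups
$$S_n=\Sel_{p^\infty}(A/K_n)\subset\coh^1_{\mathrm{fl}}(K_n,A[p^\infty])$$
are cofinitely generated over $\ZZ_p$. Let $X_n$ be the Pontryagin dual of $S_n$, with the contragredient action, so that $X=\varprojlim X_n$. Define $S_n^t$ and $X_n^t$ similarly for $A^t$. For a Galois extension $F'/F$, the Hochschild--Serre spectral sequence embeds the kernel of restriction on Selmer groups in $\coh^1(\Gal(F'/F),A(F')[p^\infty])$.

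The reduction hypothesis serves only to make $X$ and $X^t$ finitely generated over $\La$, which the statement of Theorem \ref{t:sel} presupposes. Finite generation is a theorem of Tan when the reduction is good ordinary or split multiplicative at every ramified place (\cite[Theorem 5]{Tan10}, \cite[\S1.2]{Tan14}). In the potentially ordinary case, this condition holds for $LK'/K'$ with $K'/K$ a suitable finite Galois extension. Restriction from $L$ to $LK'$ has finite kernel, because $\Gal(LK'/L)$ is finite and $A(LK')[p^\infty]$ is cofinitely generated. So $X$ is finitely generated, and the same applies to $X^t$.

\begin{lemma}\label{l:control}
For each prime $\fp$ there is an element $\delta\in\La\setminus\fp$ which kills the cokernel of $X\to X_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $B=A(L)[p^\infty]$. The cokernel is dual to a submodule of $\coh^1(\Gamma^{p^n},B)$. As $\sharp$ permutes the primes, it is enough to kill all these cohomology groups by one element outside $\fp$. Since $\Gamma$ is abelian, they are killed by $\Ann_\La(B)$. We may therefore assume $\Ann_\La(B)\subset\fp$.

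Then $\La/\fp$ is a quotient of a subring of $\End_{\ZZ_p}(B)$, hence finitely generated over $\ZZ_p$. Its Krull dimension is $d$, so $d=1$ and $p\notin\fp$. Now $\coh^1(\Gamma^{p^n},B)=B/(\sigma-1)B$ for a topological generator $\sigma$ of $\Gamma^{p^n}$. The kernel of $\sigma-1$ on $B$ is the finite group $A(K_n)[p^\infty]$, so $\sigma-1$ is surjective on the maximal divisible subgroup $B_{div}$. Take $\delta=|B/B_{div}|$.
\end{proof}

\subsection{The Cassels--Tate system}

For a global field $F$ over which $A$ is defined, the kernels of the Cassels--Tate pairing $\Sha(A^t/F)\times\Sha(A/F)\to\QQ/\ZZ$ are the maximal divisible subgroups. See \cite[II.5.6, II.5.7, III.9.5]{Mil06} and, for complete proofs, \cite{HS05} and \cite{GA09}. The pairing is a cup product followed by a trace map. It is therefore Galois invariant, and restriction is adjoint to corestriction by the projection formula.

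The quotient of a Selmer group by its maximal divisible subgroup equals the corresponding quotient of the $p$-primary part of $\Sha$. So the finite groups
$$\fa_n=S_n^t/(S_n^t)_{div},\qquad\fb_n=S_n/(S_n)_{div},$$
with $\fr$ and $\fk$ induced by restriction and corestriction, satisfy ($\Gamma$-1)--($\Gamma$-4). The pairing identifies $\fa_n$ and $\fb_n$ with the $\ZZ_p$-torsion subgroups of $X_n$ and $X_n^t$, compatibly with the projective systems. Hence $\fa\subset X$ and $\fb\subset X^t$.

\begin{proposition}\label{p:ct}
Suppose that $X$ and $X^t$ are torsion. Then $(X^\sharp)_\fp\simeq X^t_\fp$ for every non-simple prime $\fp$.
\end{proposition}

\begin{proof}
The modules $\fa$ and $\fb$ are finitely generated and torsion, so we have a $\Gamma$-system. Choose $\xi\neq0$ killing $X$, and take $g,\delta\notin\fp$ from Lemmata \ref{l:zeros} and \ref{l:control}. The image of $X$ in $\QQ_p\otimes X_n$ is killed by $\xi$, hence by $g$. Therefore $gX\subset\fa$, and $(X/\fa)_\fp=0$.

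Next, $\delta\fa_n$ lies in the image of $X$, so $g\delta\fa_n$ lies in the image of $\fa$. If $b\in\fb^0$, then $b_n$ is orthogonal to the latter image by Lemma \ref{l:pair}. Thus $(g\delta)^\sharp b_n=0$ for all $n$, and $\fb^0$ vanishes at $\fp^\sharp$.

The set of non-simple primes is stable under $\sharp$, and the roles of $A$ and $A^t$ can be exchanged. So $X/\fa$, $X^t/\fb$, $\fa^0$ and $\fb^0$ vanish at all non-simple primes. Now apply \eqref{e:crit} and Proposition \ref{p:nonsimple}.
\end{proof}

\subsection{Proof of the functional equation for Selmer groups}

\begin{proof}[{\bf Proof of Theorem \ref{t:sel}}]
There are $K$-isogenies between $A$ and $A^t$ whose composites are multiplication by a non-zero integer. Hence $X[1/p]\simeq X^t[1/p]$. If $X$ is not torsion, then neither is $X^t$, and all four ideals are zero. Otherwise both modules are torsion, and we have:
\begin{itemize}
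\item $X_\fp\simeq X^t_\fp$ if $\fp\neq(p)$, by the isogenies;
\item $(X^\sharp)_\fp\simeq X^t_\fp$ if $\fp$ is non-simple, by Proposition \ref{p:ct};
\item $X_\fp\simeq(X^\sharp)_\fp$ if $\fp$ is simple or equal to $(p)$, because then $\fp^\sharp=\fp$.
\end{itemize}
Every prime falls under two of these three cases. By \eqref{e:local}, $X\sim X^\sharp\sim X^t$, and applying $\sharp$ gives $X\sim(X^t)^\sharp$. It remains to take characteristic ideals.
\end{proof}

\begin{thebibliography}{Mon81}

\bibitem[AL20]{AL20} S.~Ahmed and M.F.~Lim, \emph{On the algebraic functional equation for the mixed signed Selmer group over multiple $\ZZ_p$-extensions}, arXiv:2004.10592.

\bibitem[Bou65]{Bou65} N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitre 7: Diviseurs}, Hermann, Paris, 1965.

\bibitem[Dio22]{Dio22} C.~Dion, \emph{Functional equations for supersingular abelian varieties over $\mathbf Z_p^2$-extensions}, arXiv:2208.01474.

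\bibitem[GA09]{GA09} C.D.~Gonz\'alez-Avil\'es, \emph{Arithmetic duality theorems for $1$-motives over function fields}, J. Reine Angew. Math. \textbf{632} (2009), 203--231.

\bibitem[HL26]{HL26} Z.~Hao and M.F.~Lim, \emph{Algebraic functional equation for big Galois representations over multiple $\ZZ_p$-extensions}, arXiv:2601.10426.

\bibitem[HS05]{HS05} D.~Harari and T.~Szamuely, \emph{Arithmetic duality theorems for $1$-motives}, J. Reine Angew. Math. \textbf{578} (2005), 93--128; corrigendum, \textbf{632} (2009), 233--236.

\bibitem[Lan65]{Lan65} S.~Lang, \emph{Division points on curves}, Ann. Mat. Pura Appl. \textbf{70} (1965), 229--234.

\bibitem[LLTT]{LLTT} K.F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{Pontryagin duality for Iwasawa modules and abelian varieties}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1925--1958. Our numbering follows arXiv:1406.5815.

\bibitem[MW84]{MW84} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\QQ$}, Invent. Math. \textbf{76} (1984), 179--330.

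\bibitem[Mil06]{Mil06} J.S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Mon81]{Mon81} P.~Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981), 217--227.

\bibitem[Nek06]{Nek06} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Ser16]{Ser16} V.~Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, arXiv:1607.01428.

\bibitem[Tan10]{Tan10} K.-S.~Tan, \emph{A generalized Mazur's theorem and its applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4433--4450.

\bibitem[Tan14]{Tan14} K.-S.~Tan, \emph{Selmer groups over $\ZZ_p^d$-extensions}, Math. Ann. \textbf{359} (2014), 1025--1075; arXiv:1205.3907.

\end{thebibliography}

\end{document}
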